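\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Simpler Lower Bound Proofs for\\ Dynamic Geometric Measure Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the polynomial lower bounds of Dallant and Iacono
[ESA 2022] for fourteen dynamic problems in computational geometry, with the
same or better trade-offs. Their most involved reduction, for counting
extremal points in $\R^3$, uses trigonometric coordinates and a perturbation
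analysis. We replace it by one polynomial identity, under which the extremal
points of an integer point set become the inclusion-maximal members of
families of intervals. For the Hypervolume Indicator problem we read a
matrix-vector product off the notches of a staircase, and we prove the
unconditional $\Omega(\sqrt n)$ bound from first principles. The remaining
problems use short exact constructions, shared between problems where
possible. No coordinate is ever rounded.
\end{abstract}

\section{Introduction}

In 2010, P\u{a}tra\c{s}cu~\cite{Patrascu} proposed the Multiphase problem as a
common source of hardness for dynamic problems: preprocess sets
$F_1,\dots,F_k$, receive a set $J$, and finally decide for a given $i$ whether
$J$ meets $F_i$. His reduction from 3SUM was sharpened by Kopelowitz et
al.~\cite{KPP} and extended to Exact Triangle by Vassilevska Williams and
Xu~\cite{VX}. Henzinger et al.~\cite{HKNS} derived stronger bounds from Online
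Matrix-Vector Multiplication (OMv).

Dallant and Iacono~\cite{DI} applied these tools to a wide range of geometric
problems. Building on Chan~\cite{Chan10} and Frandsen et al.~\cite{FHM}, they
also obtained an unconditional bound for the Hypervolume Indicator. Jin and
Xu~\cite{JX} independently treated maximal points and Klee's Measure Problem
for unit cubes, also in higher dimensions. Recently Ko~\cite{Ko} used the
reductions for maximal and extremal points to obtain unconditional
polylogarithmic bounds. His Appendix~A.5 reworks the rotationally symmetric
point set of~\cite{DI}, and is the only other treatment of the reduction for
extremal points that we know of.

The main result of~\cite{DI} is the collection of lower bounds summarized in
Table~1 of that paper. Here we prove all of them again, together with the
trade-offs behind them.

\subsection{Setting and computational model}

Except for the Hypervolume Indicator, the model is the Word RAM with
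$\Theta(\log n)$-bit words and Las Vegas randomization. A data structure for
at most $n$ objects has expected preprocessing, update and query times
$t_p\ge n$ and $t_u,t_q\ge1$. Unless we say otherwise, it is either
\emph{incremental} (insertions only), with bounds that hold for each
operation, or \emph{fully-dynamic}, with amortized bounds. We write
$[m]=\{1,\dots,m\}$. All our coordinates are polynomially bounded integers,
after clearing a common denominator.

\begin{conjecture}[OMv conjecture~\cite{HKNS}]
Given an $N\times N$ Boolean matrix $M$ and then $N$ vectors $v$, reporting
each Boolean product $Mv$ before the next vector arrives takes total expected
time $N^{3-o(1)}$.
\end{conjecture}

\begin{conjecture}[Exact Triangle conjecture]
Detecting a triangle of prescribed weight in an $N$-vertex graph with integer
edge weights takes expected time $N^{3-o(1)}$.
\end{conjecture}

The second conjecture follows from either of the 3SUM and APSP conjectures
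(see~\cite{VX}). All three were recently refuted by Alman and Vassilevska
Williams~\cite{AVW}, whose result does not affect OMv. The bounds conditioned
on Exact Triangle are therefore no longer evidence of hardness. We still prove
them by an actual reduction, from the following problem. This is the only
external result we use, and we use it only for those bounds.

\begin{theorem}[Set Disjointness {\cite[Section 3]{VX}}]\label{thm:sd}
Let $0<\gamma<1$ and $\varepsilon>0$. Consider $O(N)$ sets of size
$O(N^{1-\gamma})$ in a universe of size $O(N^{2-2\gamma})$, and a list of
$O(N^{1+\gamma})$ pairs of these sets. An algorithm deciding which listed
pairs intersect in expected time $O(N^{2-\varepsilon})$ yields a truly
subcubic algorithm for Exact Triangle.
\end{theorem}

As usual, $f=\Omega(n^{c-o(1)})$ means that $f$ is not $O(n^{c-\varepsilon})$
for any $\varepsilon>0$. A violation of one of the bounds below would survive
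a small change of $\gamma$ and a small increase of $\alpha$, so we may take
these parameters to be rational.

\subsection{Main results}

\begin{table}[t]
\centering\small
\begin{tabular}{llccc}
\toprule
&&&\multicolumn{2}{c}{\textbf{Exact Triangle}}\\
\textbf{Problem}&\textbf{Size}&\textbf{OMv}&incremental&fully-dyn.\\
\midrule
Square Range Marking [\S\ref{sec:marking}]&sparse&$1/2$&$1/4^{\,\dagger}$&--\\
Counting Maximal Points in $\R^3$ [\S\ref{sec:points}]&sparse&$1/2$&$1/4$&$1/3$\\
Counting Extremal Points in $\R^3$ [\S\ref{sec:points}]&sparse&$1/2$&$1/4$&$1/3$\\
$O(n^\alpha)$-approx.\ Weighted Square Set Cover [\S\ref{sec:cover}]&sparse&$1/2$&$1/4$&$1/3$\\
Klee's Measure Problem with Squares [\S\ref{sec:squares}]&sparse&$1/2$&$1/4$&$1/3$\\
Discrete Klee's Measure Problem [\S\ref{sec:squares}]&sparse&$1/2$&$1/4$&$1/3$\\
Depth Problem with Squares [\S\ref{sec:squares}]&sparse&$1/2$&$1/3$&$1/3$\\
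\midrule
Square Covering with Squares [\S\ref{sec:squares}]&dense&$1/2$&$1/5$&$1/5^{\,\ddagger}$\\
Largest Empty Disk in Query Region [\S\ref{sec:disks}]&dense&$1/2$&$1/5$&$1/5^{\,\ddagger}$\\
Largest Empty Disk in a Set of Disks [\S\ref{sec:disks}]&dense&$1/2$&$1/5$&$1/5^{\,\ddagger}$\\
Rectangle Covering with Disks [\S\ref{sec:disks}]&dense&$1/2$&$1/5$&$1/5^{\,\ddagger}$\\
Convex Layer Size in $\R^2$ [\S\ref{sec:layers}]&dense&$1/2$&$1/5$&$1/5^{\,\ddagger}$\\
\bottomrule
\end{tabular}
\caption{An entry $c$ stands for $t_u+t_q=\Omega(n^{c-o(1)})$.
$^\dagger$Assuming $t_p=O(n^{3/2})$. $^\ddagger$Becomes $1/4$ if
$t_p=n^{1+o(1)}$. Unweighted set cover and the Hypervolume Indicator appear in
parts (d) and (e) of Theorem~\ref{thm:main}.}
\label{tab:main}
\end{table}

Each problem is defined in the section that treats it. Let $t_{uq}=t_q$ for
Largest Empty Disk in Query Region and for Convex Layer Size, and let
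$t_{uq}=t_u+t_q$ otherwise. Let $0\le\alpha<1$ be a constant.

\begin{theorem}\label{thm:main}
Let $0<\gamma<1$. In parts (a), (c) and (d), assume the OMv conjecture and
that $t_p$ is polynomial.
\begin{enumerate}
\item[(a)] For every problem in Table~\ref{tab:main},
$\;t_u\,n^\gamma+t_{uq}\,n^{1-\gamma}=\Omega(n^{1-o(1)})$.
\item[(b)] For every problem in Table~\ref{tab:main}, the Exact Triangle
conjecture implies
\[t_p+t_u\,n^{\tau/\sigma}+t_{uq}\,n^{(1+\gamma)/\sigma}
=\Omega\bigl(n^{2/\sigma-o(1)}\bigr)\]
with $\sigma=\tau=3-2\gamma$. We may take $\sigma=2-\gamma$ instead for the
problems marked sparse. We may take $\tau=2-\gamma$ instead for fully-dynamic
structures, and also for incremental structures for the Depth Problem.
\item[(c)] For the Depth Problem, $t_u+t_q=\Omega(n^{1/2-o(1)})$ even for
incremental structures with amortized bounds.
\item[(d)] For unweighted $O(n^\alpha)$-approximate Square Set Cover, if
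$\kappa=1-\alpha-2\gamma>0$ then
$t_u\,n^\gamma+t_{uq}\,n^\kappa=\Omega(n^{\gamma+\kappa-o(1)})$. In
particular, $t_u+t_q=\Omega(n^{(1-\alpha)/3-o(1)})$.
\item[(e)] On the Word RAM with arbitrary word size $w\ge\log n$, the
incremental Hypervolume Indicator problem in $\R^3$ unconditionally requires
$t_u=\Omega(\sqrt n)$. This holds for amortized time after polynomial
preprocessing, and for worst-case time with no assumption on preprocessing.
\end{enumerate}
\end{theorem}

The four choices of $(\sigma,\tau)$ are the four scenarios of~\cite{DI}. Two
bounds are stronger than there: for extremal points only a dense reduction was
given, and part (d) had the smaller exponent $1-\alpha-2\gamma/(1-\alpha)$ in
place of $\kappa$.

To obtain the table, note that $t_p=O(n\,t_u)$ whenever the objects can be
inserted one by one. Use $\gamma=1/2$ for the entries $1/2$ and $1/3$, and
$\gamma=2/3$ for the entries $1/4$ and $1/5$. For the notes $\dagger$ and
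$\ddagger$, let $\gamma$ decrease to $2/3$ and to $1/2$ respectively.

The overall plan, switching off columns and then isolating a row, is that
of~\cite{DI}. The simplifications are in the geometry.
\begin{itemize}
\item For extremal points, identity~\eqref{eq:identity} certifies both that a
point is extremal and that it is not. The filler grid, the three enclosing
polytopes, the estimates of distances to their faces and the rounding of sines
and cosines all disappear.
\item For the Hypervolume Indicator, the product appears as missing area. This
removes the supporting boxes and all cross terms. A short counting argument
then replaces the appeal to a statement extracted from the proofs
in~\cite{FHM}.
\item For convex layers, a parabola replaces the circle, so no precision
argument is needed. The three disk problems follow from one lemma. Three of
these four reductions were only sketched in the arXiv version of~\cite{DI}.
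\end{itemize}
The reductions of~\cite{DI} for maximal points and for squares were already
elementary. We keep their ideas, and run all seven problems on squares on a
single configuration.

\section{The general approach}

\subsection{The reduction scheme}

Throughout, $\F=\{F_1,\dots,F_k\}$ is a family of subsets of $[m]$,
$s_\F=\sum_i|F_i|$, and $J\subseteq[m]$. We borrow the words ``blocker'' and
``selector'' from~\cite{Ko}.

\begin{definition}
A \emph{construction} for a problem assigns to $\F$ a \emph{base} set of
objects and \emph{blockers} $b_1,\dots,b_m$ of $O(1)$ objects each, in time
linear in their number and the size of $\F$. It also provides a \emph{test}.
When the data structure holds the base and the blockers $b_j$ with
$j\notin J$, the test takes $i\in[k]$ and $|J|$, and decides in time
$O(t_{uq})$ whether $J\cap F_i\ne\emptyset$. The construction is \emph{dense}
if it uses $O(mk)$ objects, and \emph{sparse} if it uses only $O(s_\F+m)$.
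\end{definition}

To \emph{load} $J$ into an incremental structure holding the base, we make
$O(m)$ insertions. A fully-dynamic structure starts with all blockers, and we
make $O(|J|)$ deletions. (For the Depth Problem the roles of $J$ and its
complement are exchanged, so $|J|$ insertions suffice.) Loads and tests can be
undone at the same cost. In the fully-dynamic case we apply the inverse
updates. With per-operation bounds we use the standard device of logging
overwritten words and restoring them.

\begin{theorem}\label{thm:scheme}
Suppose a problem has a construction.
\begin{enumerate}
\item[(i)] Let $m$ and $k$ be fixed positive powers of $n$, up to constant
factors, for which the construction uses at most $n$ objects. If $t_p$ is
polynomial, the OMv conjecture implies
$m\,t_u+k\,t_{uq}=\Omega((mk)^{1-o(1)})$.
\item[(ii)] If the construction is dense or sparse, then the corresponding
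bounds in parts (a) and (b) of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the block decomposition of~\cite{HKNS}. Suppose that
$m\,t_u+k\,t_{uq}=O((mk)^{1-\varepsilon})$ with $0<\varepsilon<1$. Given an
$N\times N$ matrix, let $n$ be a power of $N$ so small that $mk$ and $t_p$ are
$O(N)$. Cut the matrix into $O(N^2/(mk))$ blocks with $k$ rows and $m$
columns, padding with zeros. For each block, build a structure whose sets $F_i$
are its rows. This takes time $O(N^3/(mk))$. To multiply a block by the
relevant part of a vector, load that part as $J$, run and undo each of the $k$
tests, and undo the load. The $N$ products take total time
$O(N^3(mk)^{-\varepsilon})$, which is truly subcubic.

(ii) Part (a) is (i) with $m=\Theta(n^\gamma)$ and $k=\Theta(n^{1-\gamma})$.
For part (b), let $\F$ be the family in Theorem~\ref{thm:sd}. Then
$mk=O(N^{3-2\gamma})$ and $s_\F+m=O(N^{2-\gamma})$, so we can take
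$n=\Theta(N^\sigma)$. Load each set of $\F$ in turn, and test it against the
sets it is paired with. The loads use $O(N^\tau)$ updates altogether, so the
total time is $O(t_p+t_uN^\tau+t_{uq}N^{1+\gamma})$. Now apply
Theorem~\ref{thm:sd}.
\end{proof}

Parts (a) and (b) thus only require a construction of the size listed in
Table~\ref{tab:main} for each problem.

\subsection{An example: Square Range Marking}\label{sec:marking}

\paragraph{Square Range Marking.} The point set is fixed and starts unmarked.
An update marks the points of a square, and a query asks whether some point is
still unmarked.

\medskip
All squares are axis-aligned, and we regard marking as inserting a square. The
following configuration serves for every problem on squares. Let $L=k+1$ and
$W=Lm$, and define
\begin{align*}
c_{ij}&=[Lj-1,Lj]\times[i-1,i], & b_j&=[Lj-k,Lj]\times[0,k],\\
S_i^-&=[0,W]\times[i-W,i], & S_i^+&=[0,W]\times[i,i+W].
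\end{align*}
The cell $c_{ij}$ is a \emph{site} if $j\in F_i$. The squares $b_j$ are the
blockers. To \emph{select} $i$ is to insert $S_{i-1}^-$ and $S_i^+$, which
cover all of $[0,W]^2$ except for the row $i-1<y<i$.

\begin{observation}\label{obs:sites}
Load $J$ and select $i$. The sites $c_{ij}$ with $j\in J\cap F_i$ are
\emph{exposed}: no blocker or selecting square meets their interiors. Every
other site is contained in one of these squares.
\end{observation}

For Square Range Marking, take the centers of the sites as the base. After
selecting $i$, an unmarked point remains exactly when $J\cap F_i\neq\emptyset$.
This is a sparse construction.

\section{Counting maximal or extremal points in
\texorpdfstring{$\R^3$}{R3}}\label{sec:points}

Both constructions in this section use \emph{selector} points $e_0,\dots,e_k$.
When $J$ is loaded and $e_i$ alone is inserted, the count will be
\begin{equation}\label{eq:count}
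(\text{a number independent of $i$})+\sum_{g>i}|J\cap F_g|.
\end{equation}
The test subtracts the count for $e_i$ from the count for $e_{i-1}$, which
gives $|J\cap F_i|$.

\paragraph{Counting Maximal Points in $\R^3$.} A query counts the stored
points that no other stored point matches or exceeds in all three coordinates.

\begin{theorem}
Counting Maximal Points in $\R^3$ has a sparse construction.
\end{theorem}

\begin{proof}
Let $L=k+1$. The base consists of the points $p_{gj}=(Lj-g,-j,g)$ with
$j\in F_g$. Let $b_j=(Lj,-j,k+1)$ and $e_i=(Lm,0,i)$. Increasing $j$ increases
the first coordinate and decreases the second. Increasing $g$ decreases the
first and increases the third. So the only dominations are that of $p_{gj}$ by
$b_j$, and that of $p_{gj}$ by $e_i$ when $g\le i$. The count is
$1+(m-|J|)+\sum_{g>i}|J\cap F_g|$, as in~\eqref{eq:count}.
\end{proof}

\paragraph{Counting Extremal Points in $\R^3$.} A query counts the vertices of
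the convex hull, that is, the stored points that uniquely minimize some affine
function.

\begin{theorem}\label{thm:extremal}
Counting Extremal Points in $\R^3$ has a sparse construction.
\end{theorem}

As in~\cite{DI}, each $j\in[m]$ gets its own plane through the $z$-axis. We
take the plane $y=jx$ and call it \emph{page} $j$. On this page an interval
$[a,b]$ is represented by the point
\[\pi_j[a,b]=\bigl(j(a+b),\;j^2(a+b),\;ab\bigr).\]
Within one page this is the classical lifting of balls to points, in dimension
one (see~\cite{Aurenhammer}). An interval $[-b,b]$ is sent to the same point
of the $z$-axis for every $j$, and we regard it as present on all pages. For
real $s$, define the affine function
$\Phi_{j,s}(x,y,z)=z-s(2jx-y)/j^2+s^2$. Substituting gives
\begin{equation}\label{eq:identity}
\Phi_{j,s}\bigl(\pi_l[a,b]\bigr)=(s-a)(s-b)+s(a+b)\,(1-l/j)^2 .
\end{equation}

Let $R=m^2(k+2)$. Cut the interval $[0,R+k+2]$ at $R$, at $R+k+1$, and at
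$R+g$ for every $g$ with $j\in F_g$. The pieces are the \emph{tiles} of page
$j$. The base consists of the origin, which represents $[0,0]$, and the tiles
of all pages. The blockers and selectors are
\[b_j=\pi_j[0,R+k+1],\qquad e_i=\pi_j[-(R+i),R+i]=\bigl(0,0,-(R+i)^2\bigr).\]

\begin{lemma}\label{lem:intervals}
Consider the base, any set of blockers, and one selector $e_i$. A tile or
blocker of page $j$ is extremal if and only if its interval $[a,b]$ is
contained in no other interval present on page $j$.
\end{lemma}

\begin{proof}
Suppose that no other interval contains $[a,b]$. Then $b\ge R+i+1$. Put
$s=b-\frac12$, so that $\Phi_{j,s}$ is negative at $\pi_j[a,b]$. We check that
it is larger at all other points. On page $j$ the second term
of~\eqref{eq:identity} vanishes, so intervals that miss $s$ give positive
values. Another interval of this page can contain $s$ only if $[a,b]$ is the
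blocker. It is then a tile $[a',b]$ with $a'>a$, and gives a larger value.
A tile or blocker $[a',b']$ of a page $l\ne j$ has $a'\ge0$ and
$R\le b'\le s+k+2$. So the first term of~\eqref{eq:identity} is at least
$-s(k+2)$ and the second is at least $sR/m^2=s(k+2)$. Their sum is
nonnegative.

Conversely, suppose that another interval $[a',b']$ contains $[a,b]$. Then
$[a,b]$ is a tile, and not the last one. Let $[a^-,a]$ and $[b,b^+]$ be its
neighbors, where $[0,0]$ serves as left neighbor of the first tile. Since
$a\ne b$, the pair $(\Phi_{j,a},\Phi_{j,b})$ is a system of affine coordinates
on page $j$. By~\eqref{eq:identity}, these coordinates are
\[[a,b]\mapsto(0,0),\quad [a^-,a]\mapsto(0,{>}0),\quad
[b,b^+]\mapsto({>}0,0),\quad [a',b']\mapsto({\le}0,{\le}0).\]
The first point lies in the triangle spanned by the other three, so it is not
extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
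There are $O(s_\F+m)$ points, all with integer coordinates. Load $J$ and
insert $e_i$. The origin and $e_i$ are extremal, because they have $x=0$ and
all other points have $x>0$. By Lemma~\ref{lem:intervals}, a page $j\notin J$
contributes its blocker and its last tile. A page $j\in J$ contributes the
tiles that end after $R+i$, namely the last two and one for each $g>i$ with
$j\in F_g$. The count is $2m+2+\sum_{g>i}|J\cap F_g|$, as in~\eqref{eq:count}.
\end{proof}

\section{Dynamic Set Cover with squares}\label{sec:cover}

\paragraph{Square Set Cover.} Points and squares are stored. Let
$\mathrm{OPT}$ be the least number of squares that cover all points, or their
least total weight if the squares have polynomially bounded integer weights. A
query returns a value between $\mathrm{OPT}$ and
$\beta n^\alpha\,\mathrm{OPT}$, for a constant $\beta\ge1$.

\begin{theorem}\label{thm:cover}
The weighted problem has a sparse construction. The unweighted problem has a
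construction with $n=O((m^2k)^{1/(1-\alpha)})$ objects.
\end{theorem}

\begin{proof}
Use the configuration of Section~\ref{sec:marking}, giving weight $1$ to its
blockers and selecting squares. In the interior of each site, place either one
small square of weight $c$ or, in the unweighted case, $c$ disjoint small
squares. The base consists of the small squares and their centers. Load $J$
and select $i$. By Observation~\ref{obs:sites}, $\mathrm{OPT}\le m+2$ if
$J\cap F_i=\emptyset$, and $\mathrm{OPT}\ge c$ otherwise. A query separates
the two cases as soon as $c>3m\beta n^\alpha$.

In the weighted case, $c$ does not affect the number of objects. In the
unweighted case there are at most $5cmk$ objects. Take
$n=\lceil(20\beta m^2k)^{1/(1-\alpha)}\rceil$ and $c=\lfloor n/(5mk)\rfloor$.
Then $c\ge\lfloor4m\beta n^\alpha\rfloor>3m\beta n^\alpha$.
\end{proof}

Part (d) of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:scheme}(i)
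with $m=\Theta(n^\gamma)$ and $k=\Theta(n^\kappa)$.

\section{An unconditional lower bound for the Hypervolume Indicator}

\paragraph{Hypervolume Indicator in $\R^3$.} An update inserts a box
$\langle x,y,z\rangle=[0,x]\times[0,y]\times[0,z]$ with integer coordinates,
and reports the volume of the union of all boxes.

\medskip
As in~\cite{DI,FHM}, the data structure here is deterministic. Its time bounds
depend only on $n$ and must hold for every word size $w\ge\log n$, with
coordinates that fit in a word. Amortization starts after preprocessing. We
will use $w=\Theta(n\log n)$; like that of~\cite{DI}, the bound makes no claim
for logarithmic words. Representing a product by the area of a rectangle is an
idea of Chan~\cite{Chan10}.

\begin{lemma}\label{lem:notch}
Let $A$ be an $N\times N$ matrix whose columns are increasing, and let $v$ be
a vector, both with entries in $[K-1]$. There are $N^2$ boxes, depending only
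on $A$, and a sequence of $2N$ further boxes, depending only on $v$, such that
the volumes reported while inserting the sequence determine $Av$.
\end{lemma}

\begin{proof}
Let $x_j=jK$ and $y_j=(N+1-j)K$ for $j\in[N]$. The rectangles
$[0,x_j]\times[0,y_j]$ form a staircase of area $K^2N(N+1)/2$ with $K\times K$
steps. Start with the boxes $\langle x_j,\,y_j-A_{ij},\,i\rangle$ for
$i,j\in[N]$, and insert $\langle x_j-v_j,\,y_j,\,N\rangle$ for $j\in[N]$.
Since the columns of $A$ increase, the cross-section of the union at heights
$i-1<z<i$ is the staircase with a $v_j\times A_{ij}$ notch cut from its $j$th
corner, for each $j$. These notches have total area $(Av)_i$. Now insert
$\langle NK,NK,i\rangle$ for $i=1,\dots,N$. The $i$th of these boxes increases
the volume by $K^2N(N-1)/2+(Av)_i$.
\end{proof}

It remains to show that computing $Av$ requires $\Omega(N^2)$ memory accesses.
Bounds of this kind are due to Frandsen et al.~\cite{FHM}. We use a bare form
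of the encoding argument of Clifford et al.~\cite{CGL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
Let $n=N^2+2N$. Starting from a fixed initial memory, preprocessing writes at
most $P=n^{O(1)}$ cells, counting the input and the registers. The $2N$
insertions of Lemma~\ref{lem:notch} access at most $t=O(N\,t_u)$ cells. We
show that $t\ge N^2/11$, so we may assume $t\le N^2$.

Let $Y$ be the least power of two above $(P+1)^{N^2}$, and choose $w$ with
$2^w=Y^5$. Consider the vectors $v\in[Y]^N$ and the $Y^{2N^2}$ integer
matrices with $(i-1)Y^2<A_{ij}\le iY^2$. Lemma~\ref{lem:notch} applies with
$K=NY^2+1$, and for large $N$ all coordinates and volumes fit in a word.

Fix $A$ and preprocess its boxes. Let $C(v)$ be the set of cells that were
written during preprocessing and are accessed by the insertions for $v$. There
are at most $(P+1)^t<Y$ possible sets, so more than $Y^{N-1}$ vectors have the
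same set $C$. A hyperplane contains at most $Y^{N-1}$ points of $[Y]^N$, so
these vectors include a basis of $\R^N$.

This basis, together with the addresses and contents of $C$ after
preprocessing, determines $A$. Indeed, write just the cells of $C$ into the
initial memory. For each basis vector $v$, the insertions run on this memory
exactly as they do on the true one, and reveal $Av$. Counting descriptions
gives
\[Y^{2N^2}\le Y^{N^2}\,(2^{2w}+1)^t\le Y^{N^2+11t}.\]
Hence $t\ge N^2/11$, and $t_u=\Omega(N)=\Omega(\sqrt n)$.

For worst-case time we may assume $t_u\le n$. Take the empty structure as the
initial memory, and insert the first $N^2$ boxes one by one. This is a
polynomial preprocessing.
\end{proof}

\section{Further results}

\subsection{Measure problems for squares}\label{sec:squares}

The four problems below maintain a set of squares. We use the configuration of
Section~\ref{sec:marking} for all of them.

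\paragraph{Klee's Measure Problem, its discrete version, and Square Covering.}
In the first problem a query returns the area of the union. In the second,
points are stored too, and a query counts those in the union. In the third,
all squares lie in a fixed square $Q$, and a query asks whether they cover $Q$.

\begin{lemma}
Both versions of Klee's Measure Problem have sparse constructions, and Square
Covering has a dense one.
\end{lemma}

\begin{proof}
Each test selects $i$, makes one query and applies
Observation~\ref{obs:sites}. If the base consists of the sites, the union has
area $2W^2+k(m-|J|)+|J\cap F_i|$. If it consists of their centers,
$s_\F-|J\cap F_i|$ points are covered.

For Square Covering, scale so that $Q=[-W,2W]^2$. The base consists of the
eight squares of side $W$ surrounding $[0,W]^2$, the squares
$[Lj-L,Lj-1]\times[0,k]$ for $j\in[m]$, and all cells that are not sites.
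After selecting $i$, only the exposed sites are left to cover.
\end{proof}

\paragraph{Depth Problem with Squares.} A query returns the largest number of
squares that have a point in common.

\begin{lemma}
The Depth Problem has a sparse construction in which $J$ is loaded by $|J|$
insertions. Moreover, OMv can be solved with $O(N^2)$ insertions and queries
and no undoing. In particular, part (c) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Before storing a square, move its sides inwards by a positive amount less than
$1/2$. (Varying this amount keeps repeated squares distinct.) The depth is
then the largest number of original squares that contain a common cell of the
integer grid. Let the sites be the base, and load $J$ by inserting $b_j$ for
$j\in J$. To test $i$, insert $S_i^-$ and $S_{i-1}^+$, which overlap exactly
in row $i$. A cell lies in at most one site and at most one $b_j$, so the
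depth is $4$ if and only if $J\cap F_i\ne\emptyset$.

For the second claim, let $\F$ consist of the rows of the whole matrix. As
in~\cite{DI}, we insert more squares instead of undoing. Call each of the
families $\{S_i^-,S_i^+\}$ and $\{b_1,\dots,b_m\}$ a \emph{coat}. A coat covers
every site once and no cell twice. After testing $i$, complete two coats by
inserting $S_i^+$ and $S_{i-1}^-$. After the last test for $J$, complete a
coat by inserting $b_j$ for $j\notin J$. When $\ell$ coats have been
completed, the test remains correct with $\ell+4$ in place of $4$. Each vector
costs $O(N)$ operations.
\end{proof}

\subsection{Largest empty disks and covering with disks}\label{sec:disks}

\paragraph{Largest Empty Disk in Query Region.} Points are stored. A query
gives an axis-aligned rectangle and asks for the largest radius of an empty
disk centered in it.

\paragraph{Largest Empty Disk in a Set of Disks.} Disjoint disks are stored. A
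query asks for the largest radius of a disk that avoids them and is centered
in a rectangle $B$ fixed at preprocessing.

\paragraph{Rectangle Covering with Disks.} Disks are stored. A query asks
whether they cover a rectangle $B$ fixed at preprocessing.

\medskip
Following~\cite{DI}, we encode $\F$ by gaps in pairs of vertical walls. Let
\[q=4k,\quad \rho=q^2,\quad r=\rho+1,\quad x_j=2rj,\quad y_i=2q(2i-1),\quad
B=[r,(2m+1)r]\times[0,\rho].\]
The \emph{levels} are the heights $0,2q,4q,\dots,\rho$. For each $j\in[m]$ and
each level $y$, the base contains the two \emph{wall points} $(x_j\pm\rho,y)$,
unless $y=y_i$ for some $i$ with $j\in F_i$. The blockers are $b_j=(x_j,0)$.
Load $J$, and call a point of $B$ \emph{free} if its distance to every stored
point exceeds $r$.

\begin{lemma}\label{lem:free}
If $J\cap F_i\ne\emptyset$, there is a free point at height $y_i$. Otherwise
every free point $(x,y)$ has $|y-y_i|\ge3q$.
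\end{lemma}

\begin{proof}
Let $j\in J\cap F_i$. The point $(x_j,y_i)$ has squared distance at least
$\rho^2+4\rho>r^2$ from the wall points of column $j$, and horizontal distance
at least $2r-\rho>r$ from all other stored points. So it is free.

Now let $(x,y)$ be any free point, and choose $j$ with $\delta=|x-x_j|\le r$.
The nearer wall of column $j$ is at horizontal distance $|\rho-\delta|\le\rho$.
Some level is within $q$ of $y$, and $\rho^2+q^2<r^2$, so the wall has a gap
at that level. Thus $|y-y_g|\le q$ for some $g$ with $j\in F_g$. An adjacent
level is within $2q$ of $y$ and has no gap, so
$(\rho-\delta)^2>r^2-4\rho=(\rho-1)^2$. This forces $\delta<1$. Then $(x,y)$
is within $\delta+\rho<r$ of $b_j$, so $j\in J$. If $J\cap F_i=\emptyset$, it
follows that $g\ne i$, and $|y-y_i|\ge4q-q$.
\end{proof}

\begin{lemma}
All three problems have dense constructions. For Largest Empty Disk in Query
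Region, the test is a single query.
\end{lemma}

\begin{proof}
For the first problem, query the part of $B$ with $|y-y_i|\le q$. By
Lemma~\ref{lem:free}, the radius exceeds $r$ if and only if
$J\cap F_i\ne\emptyset$.

For Rectangle Covering, replace each point by the closed disk of radius $r$
around it. The uncovered points of $B$ are the free ones. Let
$Z=(2m+1)^2r^2$. To test $i$, insert the two disks of radius $Z-q$ centered at
$(0,y_i\pm Z)$. They miss the line $y=y_i$. They cover every $(x,y)\in B$ with
$d=|y-y_i|\ge3q$, because $x^2\le Z\le2(Z-d)$ gives
$x^2+(Z-d)^2\le(Z-d+1)^2\le(Z-q)^2$. So $B$ is covered if and only if
$J\cap F_i=\emptyset$.

For Largest Empty Disk in a Set of Disks, decrease all these radii by
$r-\frac12$. The small disks now have radius $\frac12$ and centers at least
$2$ apart. The two large ones lie on opposite sides of the line $y=y_i$, at
distance $q+r-\frac12>\rho+\frac12$ from it. Hence all disks are disjoint. A
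point is the center of an empty disk of radius greater than $r-\frac12$
exactly when it was uncovered before the decrease.
\end{proof}

\subsection{Convex Layer Size in \texorpdfstring{$\R^2$}{R2}}\label{sec:layers}

\paragraph{Convex Layer Size in $\R^2$.} Repeatedly removing the vertices of
the convex hull splits the stored points into layers. A query gives an index
and asks for the size of that layer.

\medskip
As in~\cite{DI}, a blocker will delay its column by one layer.

\begin{lemma}
Convex Layer Size has a dense construction whose test is a single query.
\end{lemma}

\begin{proof}
Let $x_j=(2k+3)j$ and $U=x_{m+1}$. \emph{Bead} $h$ of column $j$ consists of
the points $(x,x^2+2h)$ for $x=x_j\pm1$. If $h=2i-1$ and $j\in F_i$, it also
contains the point for $x=x_j$. The base contains beads $1,\dots,2k$ of each
column, and the \emph{roof} pairs $(-t,5U^2+t)$, $(U+t,5U^2+t)$ for
$t\in[2k]$. The blocker $b_j$ is bead $0$ of column $j$. We claim that each of
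the first $2k$ layers consists of the highest remaining roof pair and the
lowest remaining bead of each column.

These points are vertices. The roof pair spans the top edge of the hull. For a
point $(a,a^2+2h)$ of a lowest bead, consider the function $y-2ax+a^2$. Its
value at $(x,x^2+2h')$ is $(x-a)^2+2h'$. So it equals $2h\le4k$ at our point,
is larger at the other remaining points of the column, and is at least
$(2k+1)^2>4k$ in other columns. On the roof $x\le2U$, so there it is at least
$U^2>4k$.

Every other point is interior, since it lies strictly below an inner point of
the top edge and strictly above a segment between two of these vertices. For a
point of a higher bead, use the segment between the outer points of the lowest
bead $h$ of its column, whose height at $x$ is at most $x^2+2h+1$. For a lower
roof point, use the segment from a point of a lowest bead to the highest roof
point on the same side. This segment is steeper than that side of the roof,
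which has slope $\pm1$.

Thus layer $2i-1$ takes bead $2i-1$ from the columns $j\in J$ and bead $2i-2$
from the others. Its size is $2m+2+|J\cap F_i|$.
\end{proof}

Every problem in Table~\ref{tab:main} now has its construction, which
completes the proof of Theorem~\ref{thm:main}.

\end{document}
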